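\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AP}{\mathrm{AP}_{\omega_1}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[An independent polarized relation]{The Erd\H{o}s--Hajnal--Rado polarized relation at $\aleph_\omega$ is independent of GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, Hajnal and Rado asked in 1965 whether $\GCH$ implies
$\binom{\aleph_{\omega+1}}{\aleph_\omega}\rightarrow\binom{\aleph_{\omega+1}\ \ \omega_1}{\aleph_\omega\quad\ \aleph_\omega}$.
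Garti showed that the relation can fail. We prove, relative to a supercompact cardinal, that it can hold under $\GCH$, even with every ordinal below $\omega_1^\omega$ in place of $\omega_1$. We also derive the negative relation at any singular $\mu$ of countable cofinality from $2^\mu=\mu^+$ and a weak form of approachability. Thus the relation fails at every such $\mu$ in $L$, and the positive result requires large cardinals.
\end{abstract}

\maketitle

\section{Introduction}

The relation $\binom{\alpha}{\beta}\rightarrow\binom{\gamma_0\ \gamma_1}{\delta_0\ \delta_1}$ says that for every $c:\alpha\times\beta\to2$ there are $i<2$, $A\subseteq\alpha$ and $B\subseteq\beta$ such that $\otp(A)=\gamma_i$, $\otp(B)=\delta_i$, and $c$ is constantly $i$ on $A\times B$.

Throughout, $\mu$ is a singular cardinal of countable cofinality, and $\langle\mu_n:n<\omega\rangle$ is an increasing sequence of infinite cardinals with supremum $\mu$. We write
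\[
P(\mu,\tau)\qquad\text{for}\qquad
\binom{\mu^+}{\mu}\rightarrow\begin{pmatrix}\mu^+&\tau\\ \mu&\mu\end{pmatrix}.
\]
The expressions $\omega_1^r$ and $\omega_1^\omega$ denote ordinal powers, and $P(\mu,{<}\omega_1^\omega)$ means that $P(\mu,\tau)$ holds for all $\tau<\omega_1^\omega$.

\subsection*{Previous results}
Erd\H{o}s, Hajnal and Rado \cite{EHR} proved under $\GCH$ that $P(\mu,\omega)$ holds and $P(\mu,\omega_2)$ fails. Their Problem~10 asks whether $\GCH$ implies $P(\aleph_\omega,\omega_1)$. Their Problem~14 asks the same about the weaker relation for colorings of $\aleph_{\omega+1}\times\aleph_{\omega+1}$.

For strong limit $\mu$ with $2^\mu=\mu^+$, the best previous positive result is due to Jones \cite{Jones}: $P(\mu,\tau)$ holds for every countable $\tau$. Garti, Magidor and Shelah \cite{GMS} asked whether $P(\mu,\omega_1)$ is consistent with $2^\mu=\mu^+$ at all.

The best previous negative result is due to Garti \cite{Garti}. Using Prikry-type forcing, he showed that $P(\mu,\omega_1)$ can fail at a strong limit $\mu$ with $2^\mu=\mu^+$, where $\mu$ may be $\aleph_\omega$ or a limit of measurable cardinals. He also noted that Namba forcing gives failure at certain $\mu$ without large cardinals. He left two questions open.
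\begin{enumerate}
\item[(Q1)] Is $P(\mu,\omega_1)$ consistent with $\GCH$ for some $\mu$?
\item[(Q2)] Can one obtain, without large cardinals, a model of $\GCH$ in which $P(\mu,\omega_1)$ fails for every $\mu$?
\end{enumerate}

\subsection*{New results}
We answer both questions affirmatively.

\begin{mainthm}\label{A}
Let $\mu$ be a strong limit singular cardinal of countable cofinality.
\begin{enumerate}
\item If Chang's conjecture $(\mu^+,\mu)\twoheadrightarrow(\aleph_1,\aleph_0)$ holds, then some ccc poset of size $\aleph_1$ forces $P(\mu,{<}\omega_1^\omega)$. If in addition $\mathfrak p>\aleph_1$, then $P(\mu,{<}\omega_1^\omega)$ holds outright.
\item If $\GCH$ holds and $\kappa<\mu$ is $\mu^+$-supercompact, then some poset of size less than $\kappa$ forces $\GCH+P(\mu,{<}\omega_1^\omega)$.
\item If $\GCH$ holds and $\kappa$ is $\kappa^{+\omega+1}$-supercompact, then some forcing extension satisfies $\GCH$ and
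\[
\binom{\aleph_{\omega+1}}{\aleph_\omega}\rightarrow
\begin{pmatrix}\aleph_{\omega+1}&\tau\\ \aleph_\omega&\aleph_\omega\end{pmatrix}
\qquad\text{for every }\tau<\omega_1^\omega .
\]
\end{enumerate}
\end{mainthm}

In (2), if $\mu$ is a limit of measurable cardinals then it remains one, by the L\'evy--Solovay theorem.

Let $\AP(\mu)$ be the statement that $\{\delta<\mu^+:\cf\delta=\omega_1\}$ belongs to Shelah's approachability ideal $I[\mu^+]$; the definition is recalled in Section~\ref{sec:neg}. It is standard that $\square_\mu\Rightarrow\square^*_\mu\Rightarrow\AP(\mu)$; see \cite{Eis}.

\begin{mainthm}\label{B}
If $\mu>\cf\mu=\omega$, $2^\mu=\mu^+$ and $\AP(\mu)$ holds, then
\[
\binom{\mu^+}{\mu^+}\nrightarrow\begin{pmatrix}\mu^+&\omega_1\\ \mu&\mu\end{pmatrix}.
\]
In particular, $P(\mu,\omega_1)$ fails.
\end{mainthm}

Theorem~\ref{B} contains the main theorem of \cite{Garti}. In the Prikry extension used there, $\mu$ is inaccessible in the ground model and $\mu^+$ is preserved, so $\square^*_\mu$ holds in the ground model and persists.

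\begin{maincor}\label{C}
\leavevmode
\begin{enumerate}
\item If a supercompact cardinal is consistent, then the relations in Problems 10 and 14 of \cite{EHR} are independent of $\ZFC+\GCH$.
\item In $L$, $P(\mu,\omega_1)$ fails whenever $\mu>\cf\mu=\omega$.
\item If $\mu$ is strong limit, $2^\mu=\mu^+$ and $P(\mu,\omega_1)$ holds, then the axiom of determinacy holds in $L(\mathbb R)$.
\end{enumerate}
\end{maincor}

\begin{proof}
By G\"odel and Jensen, $L$ satisfies $\GCH$ and $\square_\mu$ for all $\mu$. So Theorem~\ref{B} gives (2) and the negative half of (1). If a supercompact cardinal is consistent, then it is consistent with $\GCH$. So Theorem~\ref{A}(3) and monotonicity give the positive half of (1). Under the hypotheses of (3), $\square_\mu$ fails by Theorem~\ref{B}. Steel \cite{Steel} proved that the failure of $\square_\mu$ at a singular strong limit cardinal implies determinacy in $L(\mathbb R)$.
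\end{proof}

\subsection*{The method}
The rows of a coloring of $\mu^+\times\mu$ are branches through a tree of height $\omega$, whose $n$th level is $\mathcal P(\mu_n)$. Chang's conjecture gives $\aleph_1$ rows lying in a countable subtree, so these rows are parametrized by a set of reals. If that set has the Gerlits--Nagy $\gamma$-property, we can extract a homogeneous product.

Under the continuum hypothesis, not every set of $\aleph_1$ reals has the $\gamma$-property. The key point is that a \emph{single} sequence of reals, which we call a template, serves all colorings, including those added by small forcing. It then suffices to give this one set the $\gamma$-property, and this can be done while preserving $\GCH$.

\section{Templates}\label{sec:temp}

In Sections \ref{sec:temp}--\ref{sec:force}, $\mu$ is also a strong limit cardinal. Forcing of size less than $\mu$ preserves $\mu$, $\mu^+$, and the fact that $\mu$ is strong limit.

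An \emph{array} is a sequence $f=\langle f_\alpha:\alpha<\mu^+\rangle$ of functions with domain $\omega$ such that
\[
|\{f_\alpha(n):\alpha<\mu^+\}|<\mu\qquad\text{for every }n<\omega .
\]
Only equalities of the form $f_\alpha(n)=f_\beta(n)$ will matter. So we may assume, when convenient, that for each $n$ the values $f_\alpha(n)$ are ordinals below some $\theta_n<\mu$.

An array $g$ \emph{refines} an array $f$ if for every $n$ there is $m$ such that, for all $\alpha,\beta<\mu^+$,
\[
g_\alpha(m)=g_\beta(m)\ \Longrightarrow\ f_\alpha(n)=f_\beta(n).
\]

\begin{lemma}\label{refine}
\leavevmode
\begin{enumerate}
\item[(a)] Any family of fewer than $\mu$ arrays has a common refinement.
\item[(b)] If $|\mathbb Q|<\mu$ and $G\subseteq\mathbb Q$ is generic over $V$, then every array in $V[G]$ is refined by an array of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the arrays be $f^t$ for $t\in T$, where $|T|<\mu$. Let $J_m$ be the set of $(t,n)\in T\times\omega$ such that $|\{f^t_\alpha(n):\alpha<\mu^+\}|\le\mu_m$. Put
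\[
g_\alpha(m)=\langle f^t_\alpha(n):(t,n)\in J_m\rangle .
\]
For fixed $m$ there are at most $\mu_m^{|T|+\aleph_0}<\mu$ values, so $g$ is an array. Every $(t,n)$ lies in some $J_m$, so $g$ refines every $f^t$.

(b) Let $f\in V[G]$ be an array, with $f_\alpha(n)<\theta_n<\mu$ for all $\alpha,n$. Let $\dot f$ be a name for $f$. In $V$ define
\[
g_\alpha(m)=\{(q,n,\xi)\in\mathbb Q\times\omega\times\mu_m:\ q\Vdash\dot f_\alpha(n)=\xi\}.
\]
This is an array because $2^{|\mathbb Q|+\mu_m}<\mu$. Given $n$, take $m$ with $\mu_m\ge\theta_n$. Suppose that $g_\alpha(m)=g_\beta(m)$, and let $\xi=f_\alpha(n)$. For some $q\in G$ we have $(q,n,\xi)\in g_\alpha(m)=g_\beta(m)$. Hence $f_\beta(n)=\xi$.
\end{proof}

\begin{definition}
For an infinite cardinal $\nu<\mu$, $S(\mu,\nu)$ is the following statement. For every array $f$ there is $X\subseteq\mu^+$ of order type $\nu^+$ such that $|\{f_\alpha(n):\alpha\in X\}|\le\nu$ for every $n$.
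\end{definition}

If $g$ refines $f$, then a set $X$ which works for $g$ also works for $f$.

Chang's conjecture $(\mu^+,\mu)\twoheadrightarrow(\aleph_1,\aleph_0)$ says that every structure on $\mu^+$ in a countable language has an elementary substructure of size $\aleph_1$ whose intersection with $\mu$ is countable. It implies $S(\mu,\omega)$: given an array $f$ with values in $\mu$, use the structure with the functions $\alpha\mapsto f_\alpha(n)$, and let $X$ consist of the first $\omega_1$ elements of the substructure. This consequence of Chang's conjecture is familiar from the study of sparse families \cite{KMS}.

The consistency of Chang's conjecture at $\aleph_\omega$ is due to Levinski, Magidor and Shelah \cite{LMS}. Hayut \cite{Hayut} and Eskew--Hayut \cite{EH} obtained it from hypotheses below a supercompact cardinal. For the weaker principle $S$ there is a short direct proof. The idea of reflecting counterexamples for all $\nu$ at once comes from \cite{Hayut,EH}.

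\begin{lemma}\label{sc}
If $\kappa<\mu$ is $\mu^+$-supercompact, then $S(\mu,\nu)$ holds for some uncountable cardinal $\nu<\kappa$.
\end{lemma}

\begin{proof}
Otherwise choose a counterexample for each such $\nu$, and let $g$ be a common refinement with values in $\mu$. Then $g$ is a counterexample to $S(\mu,\nu)$ for every uncountable cardinal $\nu<\kappa$.

Let $j:V\to M$ be elementary with critical point $\kappa$, where $j(\kappa)>\mu^+$ and $M$ is closed under $\mu^+$-sequences. In $M$, the array $j(g)$ is a counterexample to $S(j(\mu),\nu)$ for every uncountable cardinal $\nu<j(\kappa)$, and in particular for $\nu=\mu$. However, $X=j[\mu^+]$ belongs to $M$ and has order type $\mu^+=(\mu^+)^M$. For $\alpha<\mu^+$ and $n<\omega$ we have
\[
j(g)_{j(\alpha)}(n)=j(g_\alpha(n))\in j[\mu],
\]
and $j[\mu]$ has size $\mu$ in $M$. This is a contradiction.
\end{proof}

Let $y=\langle y_i:i<\omega_1\rangle$ be a sequence of elements of ${}^\omega\omega$, and let $1\le r<\omega$. For $s,t\in{}^r\omega_1$ write $s\sim_m t$ if $y_{s(l)}\res m=y_{t(l)}\res m$ for all $l<r$. We order ${}^r\omega_1$ lexicographically and identify ${}^1\omega_1$ with $\omega_1$.

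\begin{definition}
An \emph{$r$-copy} of $y$ in an array $f$ is a strictly increasing map $e:{}^r\omega_1\to\mu^+$ such that for every $n$ there is $m$ with
\begin{equation}\label{copy}
s\sim_m t\ \Longrightarrow\ f_{e(s)}(n)=f_{e(t)}(n)\qquad(s,t\in{}^r\omega_1).
\end{equation}
The sequence $y$ is a \emph{template} for $\mu$ if it has a $1$-copy in every array.
\end{definition}

If $g$ refines $f$, then every copy of $y$ in $g$ is a copy of $y$ in $f$.

\begin{lemma}\label{exists}
If $S(\mu,\omega)$ holds, then there is a template for $\mu$.
\end{lemma}

\begin{proof}
Suppose not. For each $\omega_1$-sequence $y$ of elements of ${}^\omega\omega$, choose an array $f^y$ in which $y$ has no $1$-copy. There are $2^{\aleph_1}<\mu$ such sequences, so by Lemma~\ref{refine}(a) some array $g$ refines all the $f^y$.

By $S(\mu,\omega)$ there is a strictly increasing $e:\omega_1\to\mu^+$ such that each set $R_n=\{g_{e(i)}(n):i<\omega_1\}$ is countable. Choose injections $\pi_n:R_n\to\omega$, and put $y_i(n)=\pi_n(g_{e(i)}(n))$. Then $e$ is a $1$-copy of $y$ in $g$, with $m=n+1$ in \eqref{copy}. Hence $e$ is a $1$-copy of $y$ in $f^y$, a contradiction.
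\end{proof}

\begin{lemma}\label{pres}
Let $|\mathbb Q|<\mu$ and let $G\subseteq\mathbb Q$ be generic over $V$.
\begin{enumerate}
\item[(a)] If $S(\mu,\nu)$ holds in $V$ and $(\nu^+)^V=\omega_1^{V[G]}$, then $S(\mu,\omega)$ holds in $V[G]$.
\item[(b)] If $\omega_1^V=\omega_1^{V[G]}$, then every template for $\mu$ in $V$ is a template for $\mu$ in $V[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an array $f\in V[G]$, take a refinement $g\in V$ by Lemma~\ref{refine}(b). Apply the hypothesis to $g$ in $V$. The resulting set $X$, or copy $e$, works for $g$ in $V[G]$, and therefore works for $f$.
\end{proof}

The next lemma is needed only for order types above $\omega_1$.

\begin{lemma}\label{power}
A template has an $r$-copy in every array, for every $1\le r<\omega$.
\end{lemma}

\begin{proof}
We use induction on $r$; the case $r=1$ is the definition. Assume the statement for $r$, and let $f$ be an array. The shifted arrays $\langle f_{\beta+\alpha}:\alpha<\mu^+\rangle$ yield $r$-copies in $f$ above any given ordinal below $\mu^+$. Each copy has bounded range. So there are $r$-copies $e_\gamma$ in $f$, for $\gamma<\mu^+$, such that the range of $e_\gamma$ lies entirely below that of $e_{\gamma'}$ whenever $\gamma<\gamma'$. Since $2^{\aleph_0}<\mu$, we may thin out and assume that one function $n\mapsto m(n)$ witnesses \eqref{copy} for all the $e_\gamma$.

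Put $g_\gamma(n)=\langle f_{e_\gamma(s)}(n):s\in{}^r\omega_1\rangle$. This is an array, since $\theta^{\aleph_1}<\mu$ for all $\theta<\mu$. Let $h$ be a $1$-copy of the template in $g$, witnessed by $n\mapsto m'(n)$. Define
\[
e(\langle i\rangle^\frown s)=e_{h(i)}(s)\qquad(i<\omega_1,\ s\in{}^r\omega_1).
\]
This map is strictly increasing. If $m=\max\{m(n),m'(n)\}$ and $\langle i\rangle^\frown s\sim_m\langle i'\rangle^\frown t$, then
\[
f_{e_{h(i)}(s)}(n)=f_{e_{h(i')}(s)}(n)=f_{e_{h(i')}(t)}(n).
\]
The first equality holds because $g_{h(i)}(n)=g_{h(i')}(n)$, and the second because $s\sim_{m(n)}t$. So $e$ is an $(r+1)$-copy.
\end{proof}

\section{From templates to homogeneous products}

Let $Y\subseteq{}^\omega\omega$. A family $\mathcal U$ of open subsets of ${}^\omega\omega$ is an \emph{$\omega$-cover} of $Y$ if every finite subset of $Y$ is contained in a member of $\mathcal U$. Following Gerlits and Nagy \cite{GN}, $Y$ is a \emph{$\gamma$-set} if for every sequence $\langle\mathcal U_k:k<\omega\rangle$ of $\omega$-covers of $Y$ there are $U_k\in\mathcal U_k$ such that each point of $Y$ lies in $U_k$ for all but finitely many $k$.

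The following dichotomy is known; see \cite[Lemma 1]{Jones}. We include a proof.

\begin{lemma}\label{centered}
Let $c:\mu^+\times\mu\to2$, and put $A_\alpha=\{\xi<\mu:c(\alpha,\xi)=1\}$. Suppose that $c$ is not constantly $0$ on any $A\times B$ with $|A|=\mu^+$ and $|B|=\mu$. Then there is $E\in[\mu^+]^{\mu^+}$ such that $|\bigcap_{\alpha\in F}A_\alpha|=\mu$ for every nonempty finite $F\subseteq E$.
\end{lemma}

\begin{proof}
For $B\in[\mu]^\mu$ let $N(B)=\{\alpha<\mu^+:|A_\alpha\cap B|<\mu\}$. We claim that $|N(B)|\le\mu$. Otherwise there is $n$ such that $|A_\alpha\cap B|\le\mu_n$ for $\mu^+$ many $\alpha$. Partition $B$ into $\mu_n^+$ pieces of size $\mu$. Each of these $A_\alpha$ misses a piece, so $\mu^+$ of them miss the same piece. This contradicts the assumption on $c$.

Now choose an increasing sequence $\langle\alpha_\zeta:\zeta<\mu^+\rangle$ recursively. Take $\alpha_\zeta$ outside $N(\mu)$ and outside $N(B)$ for every finite intersection $B$ of sets $A_{\alpha_\eta}$ with $\eta<\zeta$. By induction these intersections have size $\mu$, and there are at most $\mu$ of them, so the choice is possible. Let $E=\{\alpha_\zeta:\zeta<\mu^+\}$.
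\end{proof}

\begin{proposition}\label{main}
If $y$ is a template for $\mu$ and $Y=\{y_i:i<\omega_1\}$ is a $\gamma$-set, then $P(\mu,{<}\omega_1^\omega)$ holds.
\end{proposition}

\begin{proof}
It suffices to prove $P(\mu,\omega_1^r)$ for $1\le r<\omega$. Let $c$ be a coloring with no $0$-homogeneous product of the required size, and let $A_\alpha$ and $E$ be as in Lemma~\ref{centered}. Reindexing by the increasing enumeration of $E$, we may assume that $E=\mu^+$.

Since $\mu$ is strong limit, $f_\alpha(n)=A_\alpha\cap\mu_n$ defines an array. By Lemma~\ref{power}, fix an $r$-copy $e$ of $y$ in $f$.

Let $F\subseteq\omega_1$ be finite and nonempty, and let $k<\omega$. The set $\bigcap_{s\in{}^rF}A_{e(s)}$ has size $\mu$. So we can choose $n$ such that
\[
b_{F,k}=\mu_n\cap\bigcap_{s\in{}^rF}A_{e(s)}
\]
has size at least $\mu_k$. Choose $m$ satisfying \eqref{copy} for this $n$, and define the open set
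\[
U_{F,k}=\{x\in{}^\omega\omega:\ x\res m=y_i\res m\text{ for some }i\in F\}.
\]
For every $t\in{}^r\omega_1$ we then have
\begin{equation}\label{incl}
\{y_{t(l)}:l<r\}\subseteq U_{F,k}\ \Longrightarrow\ b_{F,k}\subseteq A_{e(t)}.
\end{equation}
Indeed, the hypothesis gives $s\in{}^rF$ with $s\sim_m t$, and then $A_{e(t)}\cap\mu_n=A_{e(s)}\cap\mu_n\supseteq b_{F,k}$.

For fixed $k$, the sets $U_{F,k}$ form an $\omega$-cover of $Y$. Since $Y$ is a $\gamma$-set, there are finite sets $F_k$ such that each $y_i$ lies in $U_{F_k,k}$ for all but finitely many $k$. Hence there are $k_0<\omega$ and an uncountable $Z\subseteq\omega_1$ such that $y_i\in U_{F_k,k}$ whenever $i\in Z$ and $k\ge k_0$. Put
\[
A=e[{}^rZ],\qquad B=\bigcup_{k\ge k_0}b_{F_k,k}.
\]
Then $\otp(A)=\omega_1^r$ and $|B|=\mu$. By \eqref{incl}, $c$ is constantly $1$ on $A\times B$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:force}

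It is known that any set of reals can be made a $\gamma$-set by ccc forcing (see Miller \cite{Miller}), and that sets of size less than $\mathfrak p$ are $\gamma$-sets \cite{GN,GM}. We prove the version we need, since the size of the forcing matters.

\begin{lemma}\label{gamma}
Let $Y\subseteq{}^\omega\omega$ have size at most $\aleph_1$. Some ccc poset of size $\aleph_1$ forces that $Y$ is a $\gamma$-set. If $\mathfrak p>\aleph_1$, then $Y$ is already a $\gamma$-set.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the countable family of finite unions of basic open subsets of ${}^\omega\omega$. When passing between models we identify its members with their finite codes. Let $\mathbb K$ consist of the pairs $(\sigma,F)$, where $\sigma$ is a finite sequence from $\mathcal B$ and $F\subseteq Y$ is finite. A condition $(\sigma',F')$ extends $(\sigma,F)$ if
\[
\sigma'\supseteq\sigma,\qquad F'\supseteq F,\qquad F\subseteq\sigma'(l)\ \text{ whenever }|\sigma|\le l<|\sigma'|.
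\]
Finitely many conditions with the same first coordinate have a common extension, so $\mathbb K$ is $\sigma$-centered. Let $\mathbb P$ be the finite support product of $\omega_1$ copies of $\mathbb K$. It has size $\aleph_1$, and it is ccc by the $\Delta$-system lemma.

Let $G\subseteq\mathbb P$ be generic, and let $\langle\mathcal U_k:k<\omega\rangle\in V[G]$ be a sequence of $\omega$-covers of $Y$. Let $\mathcal V_k$ be the set of members of $\mathcal B$ that are contained in a member of $\mathcal U_k$. Each $\mathcal V_k$ is an $\omega$-cover of $Y$. The sequence $\langle\mathcal V_k:k<\omega\rangle$ is coded by a subset of $\omega\times\mathcal B$, so by the ccc it lies in $V[G\res\eta]$ for some $\eta<\omega_1$.

The following subsets of $\mathbb K$ belong to $V[G\res\eta]$ and are dense:
\begin{gather*}
\{(\sigma,F):x\in F\}\qquad(x\in Y),\\
\{(\sigma,F):\sigma(l)\in\mathcal V_k\text{ for some }l\text{ with }k\le l<|\sigma|\}\qquad(k<\omega).
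\end{gather*}
For the second kind, extend $\sigma$ by repeating a member of $\mathcal V_k$ that contains $F$. The $\eta$th coordinate of $G$ is $\mathbb K$-generic over $V[G\res\eta]$, so it meets all these sets. The union of its first coordinates is therefore a sequence $\langle C_l:l<\omega\rangle$ with two properties. Each $x\in Y$ lies in $C_l$ for all but finitely many $l$, and for each $k$ there is $l_k\ge k$ with $C_{l_k}\in\mathcal V_k$. Choose $U_k\in\mathcal U_k$ containing $C_{l_k}$. Then each $x\in Y$ lies in $U_k$ for all but finitely many $k$.

If $\mathfrak p>\aleph_1$, Bell's theorem gives a filter meeting any $\aleph_1$ dense subsets of a $\sigma$-centered poset. So the same argument works in $V$.
\end{proof}

\begin{proposition}\label{ccc}
If $S(\mu,\omega)$ holds, then some ccc poset of size $\aleph_1$ forces $P(\mu,{<}\omega_1^\omega)$. If also $\mathfrak p>\aleph_1$, then $P(\mu,{<}\omega_1^\omega)$ holds.
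\end{proposition}

\begin{proof}
By Lemma~\ref{exists} there is a template $y$. Apply Lemma~\ref{gamma} to its range. By Lemma~\ref{pres}(b), $y$ is still a template in the extension, so Proposition~\ref{main} applies there. If $\mathfrak p>\aleph_1$, Proposition~\ref{main} applies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) Chang's conjecture implies $S(\mu,\omega)$, so Proposition~\ref{ccc} applies.

(2) By Lemma~\ref{sc}, fix $\nu<\kappa$ such that $S(\mu,\nu)$ holds. Let $V_1$ be an extension by $\Col(\omega,\nu)$. Then $V_1$ satisfies $\GCH$ and $\omega_1^{V_1}=(\nu^+)^V$. By Lemma~\ref{pres}(a), $S(\mu,\omega)$ holds in $V_1$. Now force with the poset of Proposition~\ref{ccc}. Being ccc and of size $\aleph_1$, it preserves cardinals and $\GCH$. The two-step iteration has a dense subset of size less than $\kappa$.

(3) Let $\mu=\kappa^{+\omega}$, and form $V_1$ as in (2). In $V_1$ the cardinal $\kappa$ is still inaccessible, so $\Col(\omega_1,\kappa)$ is countably closed and has size $\kappa<\mu$. Let $V_2$ be an extension of $V_1$ by this poset. The forcing preserves $\omega_1$, $\GCH$, and all cardinals above $\kappa$, and it makes $\kappa^+$ the new $\aleph_2$. Hence $\mu=\aleph_\omega$ in $V_2$. By Lemma~\ref{pres}(a), applied over $V_1$ with $\nu=\omega$, the principle $S(\aleph_\omega,\omega)$ holds in $V_2$. Finally, force over $V_2$ with the poset of Proposition~\ref{ccc}. This preserves cardinals and $\GCH$, and gives $P(\aleph_\omega,{<}\omega_1^\omega)$.
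\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:neg}

We no longer assume that $\mu$ is strong limit. For each $\alpha<\mu^+$ fix a decomposition $\alpha=\bigcup_{n<\omega}I_n(\alpha)$, increasing in $n$, with $|I_n(\alpha)|\le\mu_n$.

The next lemma is a form of the Erd\H{o}s--Hajnal--Rado construction, with the infinite path argument used in \cite{GMS,Garti}. What is new in this section is the choice of the sets $D_n(\alpha)$ made afterwards.

\begin{lemma}\label{path}
Assume $2^\mu=\mu^+$. Let $E\subseteq\mu^+$ be unbounded. For $\alpha<\mu^+$ let $D_n(\alpha)\subseteq\alpha$ be increasing in $n$, with $|D_n(\alpha)|\le\mu_n$. Suppose that
\begin{itemize}
\item[$(*)$] for every $X\subseteq E$ of order type $\omega_1$ there are $n<\omega$ and $\alpha_0<\alpha_1<\cdots$ in $X$ such that $\alpha_k\in D_n(\alpha_{k+1})$ for all $k<\omega$.
\end{itemize}
Then $\binom{\mu^+}{\mu^+}\nrightarrow\binom{\mu^+\ \omega_1}{\mu\quad\mu}$.
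\end{lemma}

\begin{proof}
Since $(\mu^+)^\mu=\mu^+$, we can enumerate $[\mu^+]^\mu$ as $\langle B_\xi:\xi<\mu^+\rangle$. By recursion on $\alpha<\mu^+$ choose sets $A_{\alpha,n}\subseteq\mu^+$ of size at most $\mu_n$, for $n<\omega$, such that
\begin{enumerate}
\item[(i)] $A_{\alpha,n}\cap B_\xi\ne\emptyset$ for all $\xi\in I_n(\alpha)$;
\item[(ii)] $A_{\alpha,n}\cap A_{\beta,m}=\emptyset$ for all $\beta\in D_n(\alpha)$ and $m\le n$.
\end{enumerate}
Condition (ii) excludes at most $\mu_n$ points, so we can pick one permitted point from each $B_\xi$ in (i). Put $A_\alpha=\bigcup_nA_{\alpha,n}$. Define $c:E\times\mu^+\to2$ by $c(\alpha,\eta)=1$ if and only if $\eta\in A_\alpha$. As $\otp(E)=\mu^+$, it suffices to show that $c$ has neither kind of homogeneous product.

If $A\subseteq E$ has size $\mu^+$ and $B=B_\xi$, take $\alpha\in A$ above $\xi$. By (i), $A_\alpha$ meets $B$. So $c$ is not constantly $0$ on $A\times B$.

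Now let $X\subseteq E$ have order type $\omega_1$, and take $n$ and $\langle\alpha_k:k<\omega\rangle$ from $(*)$. We claim that
\[
\bigcap_{k<\omega}A_{\alpha_k}\subseteq\bigcup_{k<\omega}\ \bigcup_{m<n}A_{\alpha_k,m}.
\]
If $\eta$ were a counterexample, then for each $k$ there would be $m_k\ge n$ with $\eta\in A_{\alpha_k,m_k}$. Since $\alpha_k\in D_n(\alpha_{k+1})\subseteq D_{m_{k+1}}(\alpha_{k+1})$, condition (ii) would give $m_k>m_{k+1}$ for all $k$, which is impossible. The right-hand side has size at most $\mu_n$. So $c$ is not constantly $1$ on $X\times B$ for any $B$ of size $\mu$.
\end{proof}

The principle $\AP(\mu)$ says that there are a club $C\subseteq\mu^+$ and a sequence $\langle a_\xi:\xi<\mu^+\rangle$ of bounded subsets of $\mu^+$ with the following property. Every $\delta\in C$ of cofinality $\omega_1$ has a cofinal subset $z$ of order type $\omega_1$ such that
\[
\{z\cap\gamma:\gamma<\delta\}\subseteq\{a_\xi:\xi<\delta\}.
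\]

\begin{proof}[Proof of Theorem \ref{B}]
Fix such $C$ and $\langle a_\xi:\xi<\mu^+\rangle$. The sets $z\cap\gamma$ are countable, so we may replace every uncountable $a_\xi$ by $\emptyset$. Define
\[
D_n(\alpha)=\alpha\cap\bigcup\{I_n(\gamma):\gamma\in a_\xi\text{ for some }\xi\in I_n(\alpha)\}.
\]
These sets increase with $n$ and have size at most $\mu_n$. By Lemma~\ref{path}, it suffices to verify $(*)$ for $E=C$.

Let $X\subseteq C$ have order type $\omega_1$. Then $\delta=\sup X$ lies in $C$ and has cofinality $\omega_1$. Let $z\subseteq\delta$ be as above. By recursion on $i<\omega_1$ choose, in this order,
\begin{itemize}
\item $\xi_i<\delta$ such that $\{\gamma_j:j<i\}\subseteq a_{\xi_i}$;
\item $\beta_i\in X$ above $\xi_i$ and above all $\beta_j$ with $j<i$;
\item $\gamma_i\in z$ above $\beta_i$.
\end{itemize}
The first choice is possible because a countable subset of $z$ lies in a proper initial segment of $z$.

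For each $i$ take $n_i$ such that $\xi_i\in I_{n_i}(\beta_i)$ and $\beta_i\in I_{n_i}(\gamma_i)$. There are $n$ and an uncountable $H\subseteq\omega_1$ with $n_i=n$ for all $i\in H$. For $j<i$ in $H$ we have
\[
\beta_j\in I_n(\gamma_j),\qquad\gamma_j\in a_{\xi_i},\qquad\xi_i\in I_n(\beta_i),
\]
and therefore $\beta_j\in D_n(\beta_i)$. So the first $\omega$ elements of $\{\beta_i:i\in H\}$ witness $(*)$.
\end{proof}

Lemma~\ref{path} also shows that the ccc step in the proof of Theorem~\ref{A}(2) cannot be omitted.

\begin{proposition}
Assume $\GCH$, and let $\nu<\mu$ be an uncountable cardinal. Then $\Col(\omega,\nu)$ forces that $P(\mu,\omega_1)$ fails. Consequently, if a supercompact cardinal is consistent, $\GCH+S(\mu,\omega)$ does not imply $P(\mu,\omega_1)$.
\end{proposition}

\begin{proof}
Take $\mu_0>\nu$, and choose the sets $I_n(\alpha)$ in $V$. In the extension $V[G]$ we verify $(*)$ for $E=\mu^+$ and $D_n(\alpha)=I_n(\alpha)$. An uncountable $X\subseteq\mu^+$ with name $\dot X$ is the union of the countably many ground model sets $\{\alpha:p\Vdash\alpha\in\dot X\}$, for $p\in G$. One of them is uncountable in $V[G]$, so in $V$ it has size at least $\nu^+\ge(2^{\aleph_0})^+$. By the Erd\H{o}s--Rado theorem in $V$, it has an infinite subset homogeneous for the coloring that sends $\beta<\alpha$ to $\min\{n:\beta\in I_n(\alpha)\}$. This gives $(*)$. The last assertion follows from Lemmas \ref{sc} and \ref{pres}(a).
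\end{proof}

We do not know whether $\GCH$ is consistent with $P(\aleph_\omega,\tau)$ for all $\tau<\omega_2$, or with $P(\mu,\omega_1)$ for all singular $\mu$ of countable cofinality at once.

\end{document}
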